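\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bu}{\bullet}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title{Brauer groups and non-classical Zariski curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

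\begin{document}
\maketitle

\begin{abstract}
For every $n\ge 2$ we construct a complete one-dimensional Zariski geometry $D_n$, an $n$-sheeted unramified cover of the projective line, which interprets the generalised imaginary sort of every finite Abelian gerbe of exponent $n$ on every projective variety. An $n$-torsion Brauer class of a function field is eliminated in $D_n$ if and only if it is unramified. The covers that Hrushovski and Zilber obtain from group extensions eliminate no non-zero class. Hence $D_n$ is a non-classical Zariski curve that is not even interpretable in any of them.
\end{abstract}

\tableofcontents

\section{Introduction}

Hrushovski and Zilber \cite{hz} proved that a one-dimensional Zariski geometry, or \emph{Zariski curve}, is either locally modular or a finite cover of the projective line over an algebraically closed field. If it is very ample, it is an algebraic curve. They also showed that some covers are \emph{non-classical}, that is, not interpretable in any algebraically closed field. To construct one, they take a group $H$ of automorphisms of a curve and make a non-split finite extension of $H$ act on a formal cover of the curve.

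Describing the possible covers is what remains of the classification of Zariski curves. Hrushovski and Zilber left open how much of the geometry of a cover is accounted for by the curve below it \cite[\S5]{hz93}. Zilber later described the group extension construction as essentially the only source of non-classical Zariski curves \cite[\S1]{limit}, and to our knowledge no other source has been found.

In higher dimension there are also the quantum Zariski geometries \cite{quantum}. Sustretov \cite{sus} explained their non-interpretability using the generalised imaginaries of \cite{hru}. Such a geometry contains a torsor under a definable groupoid, and the obstruction to defining the torsor in the field is a class in the second Galois cohomology of a function field. He also observed that this obstruction vanishes over the function field of a curve, by Tsen's theorem \cite[Corollary~4.2]{sus}. This suggests two separate mechanisms: infinite groups of automorphisms in dimension one, and Galois cohomology from dimension two onwards.

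We show that Galois cohomology does occur in dimension one, and that a single curve carries the $n$-torsion of the Brauer groups of all smooth projective varieties. Let $k$ be an algebraically closed field of characteristic zero and let $n\ge2$. We define an explicit complete Zariski curve $D_n$ with an $n$-to-one map onto $\mathbb P^1(k)$ (Theorem~\ref{zariski}) and prove the following.

\begin{enumerate}
\item Every gerbe on a projective variety, of any dimension, whose automorphism groups are finite Abelian of exponent $n$ is eliminable in $D_n$ (Theorem~\ref{main}). In particular $D_n$ interprets the quantum Zariski geometry of every Azumaya algebra of degree $n$ on a projective variety (Corollary~\ref{azumaya}).
\item A class in $\Br(k(S))[n]$ is eliminable in $D_n$ if and only if it is unramified (Theorem~\ref{brauer}).
\item A cover whose extra relations all lie over algebraic curves eliminates no non-zero class (Theorem~\ref{tsen}). This includes the covers of Hrushovski and Zilber for arbitrary $H$. So $D_n$ is not interpretable in any of them (Corollary~\ref{new}).
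\end{enumerate}

Thus the description of non-classical Zariski curves suggested in \cite{limit} fails, even if it is read up to interpretability.

The curve $D_n$ is built from four independent valuations on $k$, and the proof has two ingredients. First, by a theorem of F.~K.~Schmidt, an automorphism that fixes extensions of two of these valuations lies in an inertia group. This lets us choose objects and arrows of a gerbe on a projective variety equivariantly, as locally constant functions of valuations. Second, every such function is a linear combination of functions that depend on a single element of the function field. The choices can therefore be recorded in the fibres of a cover of the line.

Some of the ideas have precedents. Zilber \cite{limit} realised the old examples on a product of the field with a finite group, using auxiliary non-definable functions. For the model theory of algebraically closed fields with several valuations, see \cite{johnson}. The reduction to one variable uses many approximations, each failing in a different place, as in the proof of Kolmogorov's superposition theorem \cite{kolm}. It combines them by iterated majority voting, which goes back to von Neumann \cite{vn}. The standard facts that we use are stated in Appendix~\ref{app}.

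\section{Generalised imaginaries}

\subsection{Groupoids and torsors}

We keep $k$ and $n$ as above and put $\Lambda=\Z/n\Z$. Varieties are reduced but may be reducible, and we identify them with their sets of $k$-points. ``Definable in $M$'' means definable in $M^\eq$ with parameters.

\begin{defn}[Torsor, \cite{hru,sus}]
Let $X_\bu=(X_0,X_1)$ be a groupoid definable in $k$, with set $S$ of isomorphism classes of objects. A \emph{torsor} is a set $P$ with an anchor map $a:P\to X_0$ and an action of the arrows, an arrow $x\to x'$ carrying $a^{-1}(x)$ to $a^{-1}(x')$. We require that $P\to S$ is onto and that any two points with the same image in $S$ are related by exactly one arrow. The expansion of $k$ by a torsor is the \emph{generalised imaginary sort} of $X_\bu$.

If $k$ is interpreted in a structure $M$, we call $X_\bu$ \emph{eliminable in $M$} if some torsor is definable in $M$. In that case $M$ interprets the generalised imaginary sort.
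\end{defn}

\begin{defn}[Gerbe]
A \emph{gerbe} on a variety $S$ is a groupoid $X_\bu$ in varieties over $S$ such that $X_0\to S$ is \'etale and surjective, and $X_1\to X_0\times_SX_0$ is finite, \'etale and surjective. It is \emph{Abelian of exponent $n$} if all its automorphism groups are Abelian and killed by $n$.
\end{defn}

These groupoids are the \'etale presentations of gerbes in the usual sense. Every class in $H^2(S_{\text{\'et}},\mathcal A)$, for $\mathcal A$ a locally constant sheaf of finite Abelian groups, is represented by one. A gerbe restricts to a gerbe on any subvariety.

\subsection{The generic point}\label{generic}

Let $X_\bu$ be an Abelian gerbe on an irreducible variety $S$. Put $K=k(S)$ and $G=\Gal(\bar K/K)$. The $\bar K$-points of $X_\bu$ above the generic point of $S$ form a finite connected groupoid $\X$ on which $G$ acts. Fix an object $x_0$ of $\X$, and write $A=\Mor(x_0,x_0)$ additively.

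Let $L/K$ be a finite Galois extension over which all objects and arrows of $\X$ are defined, with group $\Pi$. Put
\[
E=\{(\sigma,\varepsilon)\mid \sigma\in\Pi,\ \varepsilon\in\Mor(\sigma x_0,x_0)\},\qquad
(\sigma,\varepsilon)(\tau,\varepsilon')=(\sigma\tau,\varepsilon\circ\sigma(\varepsilon')).
\]
This is an extension of $\Pi$ by $A$, where $\Pi$ acts on $A$ by $\sigma\cdot a=\varepsilon\circ\sigma(a)\circ\varepsilon^{-1}$. Its class inflates to a class $\alpha\in H^2(G,A)$, the \emph{class of $X_\bu$} (cf.\ \cite[Theorem~3.3]{sus}). Enlarging $L$ replaces $E$ by its pull-back.

Write $\PP=\mathbb P^1(k)$. Let $J\subset L$ be a finite $\Pi$-stable set generating $L$ over $k$. Let $Z\subset\PP^J$ be the irreducible projective variety with generic point $\zeta=(u)_{u\in J}$, so that $k(Z)=L$. The group $\Pi$ acts on $J$-indexed tuples by $(\sigma z)_u=z_{\sigma^{-1}u}$, and this action preserves $Z$.

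Choose a dense open $Z^\circ\subset Z$ on which $\Pi$ acts freely, with quotient a dense open $S^\circ\subset S$. After shrinking it, evaluation at any $z\in Z^\circ$ is an isomorphism from $\X$ onto the fibre of $X_\bu$ at the image of $z$. Note that $(\sigma x)(\sigma z)=x(z)$.

\begin{defn}
An \emph{$E$-cover} of $Z^\circ$ is a map $Q\to Z^\circ$ with an action of $E$ on $Q$ that lifts the action of $\Pi$, such that $A$ acts simply transitively on each fibre.
\end{defn}

\begin{lemma}\label{morita}
The restriction of $X_\bu$ to $S^\circ$ is eliminable in $M$ if and only if some $E$-cover of $Z^\circ$ is definable in $M$.
\end{lemma}

\begin{proof}
Send $z\in Z^\circ$ to the object $x_0(z)$. Send the arrow $z\to\sigma z$ given by $(\sigma,\varepsilon)\in E$ to $\varepsilon(\sigma z):x_0(z)\to x_0(\sigma z)$. This is a definable equivalence from the action groupoid of $E$ on $Z^\circ$ to the restriction of $X_\bu$, and $E$-covers are the torsors of the action groupoid.

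Explicitly, a torsor $P$ gives the $E$-cover $\{(z,\pi)\in Z^\circ\times P\mid a(\pi)=x_0(z)\}$. Conversely, given $Q$, take the pairs $(q,\varphi)$ where $q\in Q$ lies above $z$ and $\varphi$ is an arrow with source $x_0(z)$. Their quotient by $E$ is a torsor.
\end{proof}

\section{Valuations and Galois cohomology}

Fix real-valued valuations $v_1,\dots,v_4$ on $k$ extending the $2$-, $3$-, $5$- and $7$-adic valuations of $\Q$. They are pairwise independent and their residue fields are infinite.

For a field $L\supset k$, let $Y_i(L)$ be the set of valuations of $L$, of any rank and up to equivalence, that extend $v_i$. The sets $\{y\mid y(f)>0\}$, $f\in L$, and their complements generate a profinite topology on $Y_i(L)$. The restriction maps to subfields are surjective. An automorphism $\sigma$ of $L$ over $k$ acts by $\sigma y=y\circ\sigma^{-1}$. We put
\[
Y(L)=Y_1(L)\times Y_2(L),\qquad Y'(L)=Y_3(L)\times Y_4(L).
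\]

\subsection{Functions of one variable}

For $u\in L$, let $\Delta_u(y_1,\dots,y_4)\in\Lambda$ be $1$ if $y_i(u)>0$ for all $i$, and $0$ otherwise.

\begin{prop}\label{super}
For any field $L\supset k$, every locally constant function $Y(L)\times Y'(L)\to\Lambda$ is a $\Lambda$-linear combination of the functions $\Delta_u$, $u\in L^\times$.
\end{prop}

\begin{proof}
\step1 a polynomial that corrects errors.

Let $m(t_0,\dots,t_n)=\sum_j\prod_{i\ne j}t_i$. Evaluate it in a commutative $\Lambda$-algebra, with one argument equal to $t'$ and all the others equal to $t$. The result is $t^n+nt^{n-1}t'=t^n$.

Compose copies of $m$ along a complete $(n+1)$-ary tree of height three. This gives a polynomial $R$ in $N=(n+1)^3$ variables. By induction on $h$, if the value at a vertex of height $h$ differs from $t^{n^h}$, then at least $2^h$ of the leaves below it differ from $t$. So $R$ takes the value $t^q$, where $q=n^3$, whenever all but at most seven of its arguments equal $t$.

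\step2 approximations.

For each $i$ choose $c_i\in k^\times$ with $\gamma_i=v_i(c_i)>0$. For $f\in L$ and $y\in Y_i(L)$ put
\[
\phi_{i,f}(y)=\min(\gamma_i,\max(0,y(f))).
\]
This is non-negative, and it is positive exactly when $y(f)>0$.

Fix $i$ and $f$. By the approximation theorem there are $a_j,b_j\in k\setminus\{f\}$, $1\le j\le N$, with the following properties. At $v_i$, the $2N$ elements $a_j/c_i$ and $b_j$ are units with pairwise distinct residues. At each $v_l$ with $l\ne i$, the $2N$ elements $a_j$ and $b_j$ are units with pairwise distinct residues. Put $g_j=(f-a_j)/(f-b_j)$.

For any valuation $y$ and any $a\ne0$, we have $y(f-a)=\min(y(f),y(a))$ unless $f/a$ has residue $1$. For a given $y_l\in Y_l(L)$, this exception occurs for at most one of the elements $a_j,b_j$. Hence for each $(y_1,\dots,y_4)$, all but at most four indices $j$ satisfy
\begin{align*}
y_i(g_j)&=\min(y_i(f),\gamma_i)-\min(y_i(f),0)=\phi_{i,f}(y_i),\\
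y_l(g_j)&=0\qquad(l\ne i).
\end{align*}

\step3 computation in the group ring.

Put $r_{i,f}=R([g_1],\dots,[g_N])\in\Lambda[L^\times]$. A point $(y_1,\dots,y_4)$ gives a ring homomorphism
\[
\Lambda[L^\times]\to\Lambda[\Gamma_1\times\dots\times\Gamma_4],
\]
where $\Gamma_l$ is the value group of $y_l$. By Steps 1 and 2, it sends $r_{i,f}$ to the basis element whose $i$-th component is $q\,\phi_{i,f}(y_i)$ and whose other components are zero.

Let $F_1,\dots,F_4$ be non-empty finite subsets of $L$, and expand
\[
\prod_i\prod_{f\in F_i}r_{i,f}=\sum_um_u[u],\qquad m_u\in\Lambda.
\]
The image of this element is the basis element with components $q\sum_{f\in F_i}\phi_{i,f}(y_i)$. Apply the linear form that is $1$ on the basis elements with four positive components and $0$ on the others. We obtain
\[
\sum_um_u\Delta_u(y_1,\dots,y_4)=\prod_{i=1}^4\mathbf 1\bigl[\,y_i(f)>0\text{ for some }f\in F_i\,\bigr].
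\]
For $F_i=\{c_i\}$ the $i$-th factor is the constant $1$. Subtracting the other possible $i$-th factors from $1$ gives all finite products of indicator functions of the sets $\{y_i(f)\le0\}$. So the possible $i$-th factors span the locally constant functions on $Y_i(L)$, and their products span those on $Y_1(L)\times\dots\times Y_4(L)$.
\end{proof}

\subsection{Inertia}

Let $K$ and $G$ be as in Section~\ref{generic}. Consider a tuple $y=(y_i)_{i\in I}$ with $y_i\in Y_i(\bar K)$, where $I\subset\{1,2,3,4\}$ has at least two elements. Let $\OO_y$ be the subring of $\bar K$ generated by the valuation rings $\OO_i$ of the $y_i$. It is a valuation ring, and it contains $k$ because the $v_i$ are independent.

\begin{lemma}\label{schmidt}
If $\sigma\in G$ fixes $y$, then $\sigma$ lies in the inertia group of $\OO_y$.
\end{lemma}

\begin{proof}
The overrings of a valuation ring form a chain, so $\OO_y$ is generated by two of the rings, say $\OO_i$ and $\OO_j$. Their images in the residue field $\kappa$ of $\OO_y$ are independent valuation rings. They are non-trivial, since they induce $v_i$ and $v_j$ on $k$.

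The automorphism $\sigma$ preserves $\OO_y$ and acts on $\kappa$. Let $\kappa_0$ be its fixed field. Then $\kappa$ is an algebraic closure of $\kappa_0$, and $\sigma$ topologically generates $\Gal(\kappa/\kappa_0)$. This group preserves both valuations, so their restrictions to $\kappa_0$ are henselian and non-trivial.

The restrictions are also independent. Indeed, a common non-trivial coarsening would be henselian, and its unique extension to $\kappa$ would coarsen both valuations of $\kappa$. By Schmidt's theorem, $\kappa_0=\kappa$.
\end{proof}

\begin{lemma}\label{select}
Let a profinite group $G$ act continuously on a profinite space $W$ and on a finite set $F$. Let $B\subset W\times F$ be open and $G$-stable. Suppose that for each $w\in W$ there is a pair $(w,x)\in B$ with $x$ fixed by the stabiliser of $w$. Then $B$ contains the graph of a locally constant equivariant map $W\to F$.
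\end{lemma}

\begin{proof}
The space $W$ is an inverse limit of finite $G$-sets. So $w$ has a basis of clopen neighbourhoods $U$ whose translates are pairwise equal or disjoint, and the stabilisers of these neighbourhoods decrease to that of $w$. For small $U$, the stabiliser of $U$ fixes $x$ and $U\times\{x\}\subset B$. The rule $gw'\mapsto gx$, for $w'\in U$, then defines the required map on the $G$-stable clopen set $GU$. Finitely many such sets cover $W$, and we can make them disjoint.
\end{proof}

\begin{prop}\label{choice}
In the setting of Section~\ref{generic}, suppose that $S$ is projective. For $L$ large enough there are locally constant $\Pi$-equivariant maps assigning objects $x(y)$ and $x'(y')$ of $\X$ to $y\in Y(L)$ and $y'\in Y'(L)$, and an arrow $\theta(y,y'):x(y)\to x'(y')$ to each pair $(y,y')$.
\end{prop}

\begin{proof}
Let $\OO\supset k$ be a valuation ring of $\bar K$. Call an object or arrow of $\X$ \emph{$\OO$-integral} if it extends to an $\OO$-point of $X_0$ or $X_1$. We use three facts.
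\begin{enumerate}
\item[(a)] Some object is $\OO$-integral. The generic point extends to a map $\Spec\OO\to S$ because $S$ is projective. This map lifts to $X_0$ because $\OO$ is strictly henselian.
\item[(b)] Every arrow between $\OO$-integral objects is $\OO$-integral, because $X_1$ is finite over $X_0\times_SX_0$.
\item[(c)] The inertia group of $\OO$ fixes all $\OO$-integral objects and arrows. Indeed, $X_0$ and $X_1$ are \'etale over $S$, so two lifts of $\Spec\OO\to S$ that agree at the closed point are equal.
\end{enumerate}

Let $B$ be the set of pairs $(y,x)$ such that $y\in Y(\bar K)$ and the object $x$ is $\OO_y$-integral. Integrality says that the finitely many coordinates of $x$ in some affine chart lie in $\OO_y$. Each of them is then a sum of products of elements of $\OO_1$ and $\OO_2$, and this remains true near $y$. So $B$ is open. By (a), (c) and Lemma~\ref{schmidt}, Lemma~\ref{select} applies and gives the map $x$ on $Y(\bar K)$. We obtain $x'$ in the same way.

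The ring $\OO_{(y,y')}$ contains $\OO_y$ and $\OO_{y'}$, so both $x(y)$ and $x'(y')$ are $\OO_{(y,y')}$-integral. By (b), (c) and Lemma~\ref{schmidt}, the stabiliser of $(y,y')$ fixes every arrow $x(y)\to x'(y')$. Lemma~\ref{select} now gives $\theta$.

The three maps are locally constant, so they depend only on the restrictions of the valuations to some finite Galois extension $L$.
\end{proof}

\section{Non-classical Zariski curves}

\subsection{The curve $D_n$}

Recall from \cite{hz} that a Zariski curve is a set $D$ with a Noetherian topology on each power $D^m$, subject to the following axioms.
\begin{enumerate}
\item[(Z0)] Maps $D^m\to D^{m'}$ whose coordinates are projections or constants are continuous, and the diagonals $w_i=w_j$ are closed.
\item[(Z1)] The projection of a closed set contains a dense open subset of its closure.
\item[(Z2)] $D$ is irreducible. For closed $C\subset D^m\times D$, the fibres $C(a)$ other than $D$ are finite of bounded size.
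\item[(Z3)] $\dim D^m\le m$. If $C$ is closed and irreducible, every component of its intersection with a diagonal has dimension at least $\dim C-1$.
\end{enumerate}
It is \emph{complete} if projections are closed maps. We regard it as a structure by naming all closed sets.

Let $\chi_i:\PP\to\Lambda$ be the indicator function of $\{z\in k\mid v_i(z)>0\}$. For a finite set $J$, apply $\chi_i$ coordinatewise to get a map $\PP^J\to\Lambda^J$, and regard $\Lambda^J$ as a ring under coordinatewise operations. Put $\delta(z)=\chi_1(z)\chi_2(z)$. For an irreducible closed $Z\subset\PP^J$ put
\[
\Omega(Z)=\{\chi_1(z)\chi_2(\tilde z)\mid z,\tilde z\in Z\},\qquad
\Omega'(Z)=\{\chi_3(z)\chi_4(\tilde z)\mid z,\tilde z\in Z\}.
\]
Let $N(Z)\subset\Lambda^J$ be the additive subgroup generated by the products
\[
(\omega_1-\omega_2)(\omega_1'-\omega_2'),\qquad \omega_1,\omega_2\in\Omega(Z),\quad\omega'_1,\omega'_2\in\Omega'(Z).
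\]

\begin{defn}[Sheets]
Let $D=D_n=\PP\times\Lambda$, so that $D^J=\PP^J\times\Lambda^J$. Choose $\omega'\in\Omega'(Z)$. The \emph{sheets over $Z$} are the fibres of the map
\[
Z\times\Lambda^J\to\Lambda^J/N(Z),\qquad (z,d)\mapsto d-\omega'\delta(z).
\]
A subset of $D^J$ is \emph{closed} if it is a finite union of sheets.
\end{defn}

Changing $\omega'$ changes this map by a constant, because $\delta(z)\in\Omega(Z)$. So the sheets do not depend on $\omega'$. They partition $Z\times\Lambda^J$, and the fibre of a sheet over any point of $Z$ is a coset of $N(Z)$.

\begin{lemma}\label{sheets}
\begin{enumerate}
\item[(a)] If $Z'\subset Z$ is closed and irreducible, the part of a sheet over $Z$ that lies above $Z'$ is a union of sheets over $Z'$.
\item[(b)] A map $f:D^J\to D^{J'}$ whose coordinates are projections or constants sends every sheet onto a sheet.
\end{enumerate}
\end{lemma}

\begin{proof}
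(a) We have $N(Z')\subset N(Z)$, and we may use the same $\omega'\in\Omega'(Z')\subset\Omega'(Z)$ for both varieties.

(b) If $f$ appends constants, the claim follows from $N(Z\times\{a\})=N(Z)\times\{0\}$. It remains to treat the case where $f$ is induced by a map $J'\to J$. Write $f$ also for the induced maps on $\PP^J$ and $\Lambda^J$. The latter is a ring homomorphism, and $f$ commutes with the $\chi_i$. The set $fZ$ is closed and irreducible because $Z$ is projective. Therefore $\Omega(fZ)=f\Omega(Z)$, $\Omega'(fZ)=f\Omega'(Z)$ and $N(fZ)=fN(Z)$. So $f$ maps the fibre $\omega'\delta(z)+c+N(Z)$ onto $f(\omega')\delta(fz)+f(c)+N(fZ)$.
\end{proof}

\begin{thm}\label{zariski}
$D_n$ is a complete Zariski curve, and its irreducible closed sets are the sheets. It eliminates quantifiers. The translation action of $\Lambda$ is definable, and the structure induced on $D_n/\Lambda=\PP$ is that of the algebraic curve $\mathbb P^1(k)$.
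\end{thm}

\begin{proof}
By Lemma~\ref{sheets}(a), the intersection of sheets over $Z_1$ and $Z_2$ is a union of sheets over components of $Z_1\cap Z_2$.

Suppose a sheet $C$ over $Z$ is covered by finitely many sheets $C_l$ over varieties $Z_l$. Choose a point of $C$ whose image in $Z$ avoids every $Z_l$ that does not contain $Z$. This point lies in some $C_l$ with $Z\subset Z_l$, and then $C\subset C_l$ by (a). So sheets are irreducible.

A strict inclusion of sheets gives a strict inclusion of their bases, and by (a) every chain of irreducible subvarieties of $Z$ lifts to a chain of sheets in $C$. Hence the closed sets form a Noetherian topology and $\dim C=\dim Z$.

Completeness and (Z1) follow from Lemma~\ref{sheets}(b). So does the closedness of a diagonal, which is the image of a smaller power of $D$. Let $f$ be as in (Z0), let $C'$ be a sheet over $Z'$, and let $Z$ be a component of the preimage of $Z'$. By (b) and (a), $f$ sends each sheet over $Z$ either into $C'$ or into its complement. So $f^{-1}(C')$ is closed, which proves (Z0).

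We have $N(\PP)=\Lambda$, so $D$ is a single sheet. Let $C$ be a sheet over $Z\subset\PP^m\times\PP$, and let $a\in D^m$ lie above $\bar a$. If $Z(\bar a)=\PP$, then $C(a)$ is $D$ or empty by (a), since the sheets over $\{\bar a\}\times\PP$ have the form $\{a'\}\times D$. Otherwise $|C(a)|\le n|Z(\bar a)|$, which is bounded. This proves (Z2).

The intersection of a sheet over $Z$ with the diagonal $w_i=w_j$ is a union of sheets over components of $Z\cap\{z_i=z_j\}$. These components have dimension at least $\dim Z-1$, which proves (Z3).

The Boolean combinations of closed sets are the finite unions of sets $C\cap(U\times\Lambda^J)$, where $C$ is a sheet and $U$ is a constructible subset of its base. By the proof of (b), the image of such a set under a projection $f$ is $fC\cap(fU\times\Lambda^{J'})$. This gives quantifier elimination.

The sheets over the diagonal of $\PP^2$ are the graphs of the translations by $\Lambda$. So $\PP=D/\Lambda$ is interpretable, and the definable subsets of its powers are exactly the constructible sets.
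\end{proof}

In particular $D_n$ is strongly minimal and interprets $k$. By stability, the field remains pure in every elementary extension.

\subsection{Elimination of generalised imaginaries}

\begin{thm}\label{main}
Every Abelian gerbe of exponent $n$ on a projective variety is eliminable in $D_n$.
\end{thm}

\begin{proof}
A gerbe restricts to a gerbe on any closed subvariety, and torsors over the pieces of a finite partition combine to give a torsor. By Noetherian induction it therefore suffices to find a torsor over a dense open subset of an irreducible projective variety $S$. We use the notation of Section~\ref{generic}, with $L,x,x',\theta$ given by Proposition~\ref{choice}. We shall define an $E$-cover in $D_n$.

\step1 cochains.

For each object $\xi$ of $\X$ fix an arrow $\psi_\xi:\xi\to x_0$. For $e=(\sigma,\varepsilon)\in E$ define elements of $A$ by
\begin{align*}
\beta_e(y)&=\varepsilon\circ\sigma(\psi_{x(y)})\circ\psi_{x(\sigma y)}^{-1},\\
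\beta'_e(y')&=\varepsilon\circ\sigma(\psi_{x'(y')})\circ\psi_{x'(\sigma y')}^{-1},\\
\Theta(y,y')&=\psi_{x'(y')}\circ\theta(y,y')\circ\psi_{x(y)}^{-1}.
\end{align*}
For $a\in A\subset E$ we have $\beta_a(y)=a$. For $e'=(\tau,\varepsilon')$, the equivariance of $x,x',\theta$ gives
\begin{align}
\beta_{ee'}(y)&=\sigma\cdot\beta_{e'}(y)+\beta_e(\tau y),\label{cocycle}\\
\Theta(\sigma y,\sigma y')-\sigma\cdot\Theta(y,y')&=\beta_e(y)-\beta'_e(y').\label{cobound}
\end{align}

\step2 linearisation.

The function $\Theta$ is locally constant with values in the $\Lambda$-module $A$. By Proposition~\ref{super} we can write $\Theta=\sum_{u\in J}\Delta_ua_u$ with $J\subset L$ finite and $a_u\in A$. Adding zero coefficients, we may assume that $J$ is $\Pi$-stable and generates $L$ over $k$. Let $Z^\circ\subset Z\subset\PP^J$ be as in Section~\ref{generic}. Define additive maps $\lambda,\eta_\sigma:\Lambda^J\to A$ by
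\[
\lambda(d)=\sum_ud_ua_u,\qquad \eta_\sigma(d)=\lambda(\sigma d)-\sigma\cdot\lambda(d).
\]

For $y=(y_1,y_2)\in Y(L)$, let $\omega(y)\in\Lambda^J$ be the indicator vector of the set of $u$ with $y_1(u)>0$ and $y_2(u)>0$. Define $\omega'(y')$ similarly from $y_3$ and $y_4$. Both maps are $\Pi$-equivariant, and $\Theta(y,y')=\lambda(\omega(y)\omega'(y'))$. So \eqref{cobound} becomes
\begin{equation}\label{key}
\eta_\sigma\bigl(\omega(y)\,\omega'(y')\bigr)=\beta_e(y)-\beta'_e(y').
\end{equation}

\step3 functions that are constant on sheets.

Every $z\in Z$ is the centre of a place $L\to k\cup\{\infty\}$ over $k$. Composing this place with $v_i$ gives $y_i\in Y_i(L)$ such that $y_i(u)>0$ if and only if $\chi_i(z_u)=1$. So every element of $\Omega(Z)$ has the form $\omega(y)$, and every element of $\Omega'(Z)$ has the form $\omega'(y')$. The right side of \eqref{key} is the sum of a function of $y$ and a function of $y'$. It follows that $\eta_\sigma$ vanishes on $N(Z)$.

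As $\Pi$ acts freely on $Z^\circ$, the places can be chosen equivariantly there. We obtain an equivariant map $z\mapsto y(z)$ from $Z^\circ$ to $Y(L)$ with $\omega(y(z))=\delta(z)$. Put
\[
h_e(z,d)=\beta_e(y(z))-\eta_\sigma(d),\qquad (z,d)\in Z^\circ\times\Lambda^J\subset D^J.
\]
Fix $y'_0$ with $\omega'(y'_0)\in\Omega'(Z)$. On the sheet given by $d\in\omega'(y_0')\delta(z)+c+N(Z)$, equation \eqref{key} yields
\[
h_e(z,d)=\beta'_e(y'_0)-\eta_\sigma(c).
\]
Thus $h_e$ is constant on each sheet, and is therefore definable in $D_n$.

\step4 the cover.

Let $E$ act on $Q=Z^\circ\times A$ by
\[
e(z,a)=\bigl(\sigma z,\ \sigma\cdot a+\beta_e(y(z))\bigr).
\]
By \eqref{cocycle} this is an action, and it makes $Q$ an $E$-cover. We interpret $Q$ in $D_n$ through the surjection
\[
\varpi:(Z^\circ\times\Lambda^J)\times A\to Q,\qquad \varpi(z,d,a)=(z,a+\lambda(d)).
\]
Two triples $(z,d,a)$ and $(\tilde z,\tilde d,\tilde a)$ have the same image if and only if $z=\tilde z$ and $a-\tilde a=\lambda(\tilde d-d)$. This relation is definable because the translations are. The action is definable because
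\[
e\,\varpi(z,d,a)=\varpi\bigl(\sigma z,\ \sigma d,\ \sigma\cdot a+h_e(z,d)\bigr).
\]
Lemma~\ref{morita} completes the proof.
\end{proof}

\begin{cor}\label{azumaya}
Let $\mathcal A$ be an Azumaya algebra of degree $n$ on a projective variety $S$. There is a family $(V_s)_{s\in S}$, definable in $D_n$, of $n$-dimensional $k$-vector spaces with a definable action of the fibres $\mathcal A_s$ that makes each $V_s$ a simple module.
\end{cor}

\begin{proof}
Choose an \'etale surjection $X_0\to S$ over which $\mathcal A$ is identified with the matrix algebra. For $x,x'\in X_0$ above the same point, let the arrows $x\to x'$ be the matrices in $\mathrm{SL}_n(k)$ that conjugate the first identification into the second. This is a gerbe with automorphism groups $\mu_n$. By Theorem~\ref{main} it has a definable torsor $P$. Take $V$ to be the quotient of $P\times k^n$ by the diagonal action of the arrows.
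\end{proof}

Over an affine open subset of $S$, this family is the quantum Zariski geometry of $\mathcal A$, in the sense of \cite{quantum} and \cite[\S4.2]{sus}.

\subsection{Definability and the Brauer group}

We now determine exactly which Brauer classes $D_n$ eliminates.

\begin{thm}\label{brauer}
Let $X_\bu$ be a gerbe on an irreducible variety $S$ with $A=\mu_n$ as a Galois module, and let $\alpha\in H^2(K,\mu_n)=\Br(K)[n]$ be its class. Then $X_\bu$ is eliminable in $D_n$ over some dense open subset of $S$ if and only if $\alpha$ is unramified.
\end{thm}

\begin{proof}
If $\alpha$ is unramified, Theorem~\ref{app-brauer} shows that it is also the class of a $\mu_n$-gerbe on a smooth projective model of $K$. For large $L$ the two gerbes have isomorphic extensions $E$. So Theorem~\ref{main} and Lemma~\ref{morita} give the result.

Conversely, let $Q$ be an $E$-cover of $Z^\circ$ definable in $D$.

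\step1 a homomorphism to $E$.

Take an elementary extension of $D$ whose field contains $\bar K$, and let $D(\bar K)$ be its set of points above $\mathbb P^1(\bar K)$. Since the field is pure, $D(\bar K)$ is algebraically closed. By strong minimality it is an elementary substructure. So some element of $Q$ above $\zeta$ has the form $f(w)$, where $f$ is definable in $D$ and $w$ is a tuple from $D(\bar K)$.

Enlarging $L$ and $J$ and pulling back $Q$, we may assume that $w$ is a $J$-tuple lying above $\zeta$. By quantifier elimination, $w$ realises the generic type over $D$ of a sheet $C$ over $Z$.

The group $\Lambda^J\rtimes\Pi$ acts definably on $Z\times\Lambda^J$ and permutes the sheets over $Z$. The translations permute them transitively, with stabiliser $N(Z)$. So the stabiliser $\tilde\Pi$ of $C$ is an extension of $\Pi$ by $N(Z)$.

If $g\in\tilde\Pi$ lies above $\sigma$, then $f(gw)=\rho(g)f(w)$ for a unique $\rho(g)\in E$ above $\sigma$. The same identity holds at every generic point of $C$, in particular at $g'w$ for $g'\in\tilde\Pi$. Hence $\rho:\tilde\Pi\to E$ is a homomorphism over $\Pi$.

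\step2 lifting inertia.

Let $\nu$ be a divisorial valuation of $K$ over $k$, extended to $L$. Let $I\subset\Pi_\nu\subset\Pi$ be its inertia and decomposition groups, and let $Z'$ be its centre on $Z$. Then $\Pi_\nu$ preserves $Z'$, and $I$ fixes $Z'$ pointwise.

Choose a sheet $C'\subset C$ over $Z'$, given by $d\in\omega'\delta(z)+c+N(Z')$ with $\omega'\in\Omega'(Z')$. Let $H$ consist of the elements of $\tilde\Pi$ that lie above $\Pi_\nu$ and preserve $C'$. The group $N(Z)$ permutes the sheets over $Z'$ inside $C$ transitively, so $H$ maps onto $\Pi_\nu$.

Let $\tilde I$ be the normal subgroup of $H$ consisting of the elements above $I$ that fix $C'$ pointwise. It contains no non-zero translation. An element $\sigma\in I$ fixes every vector $\chi_i(z)$ with $z\in Z'$. It therefore fixes $\omega'\delta(z)$ and every element of $N(Z')$, so $\sigma d-d=\sigma c-c$ on $C'$. Thus $\sigma$, followed by translation by $c-\sigma c$, fixes $C'$ pointwise. It preserves $C$, because distinct sheets over $Z$ are disjoint. So $\tilde I$ maps isomorphically onto $I$.

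\step3 the residue.

Let $E_\nu\subset E$ be the preimage of $\Pi_\nu$. It is generated by $\rho(H)$ and the central subgroup $\mu_n$, so $\rho(\tilde I)$ is normal in $E_\nu$. This subgroup maps isomorphically onto $I$. Hence $E_\nu$ is the pull-back of the extension $E_\nu/\rho(\tilde I)$ of $\Pi_\nu/I$ by $\mu_n$. The restriction of $\alpha$ to the decomposition group is therefore inflated from the residue field, so $\alpha$ has no residue at $\nu$.
\end{proof}

\subsection{Group extensions}

We compare $D_n$ with the known curves by means of a class that contains them all.

\begin{defn}[Cover of correspondence type]
Let $X$ be an algebraic curve over an algebraically closed field. Consider a structure $M$ consisting of this field, a further sort, and a surjection $p$ from that sort onto $X$ with fibres of bounded finite size. All elements are named by constants. We call $M$ a \emph{cover of correspondence type} if
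\begin{enumerate}
\item[(a)] in every elementary extension, the definable subsets of powers of the field are constructible;
\item[(b)] the remaining basic relations are relations $R$ on the further sort with $\dim p(R)\le1$.
\end{enumerate}
\end{defn}

A cover of Hrushovski and Zilber is generated by the field, the projection and the graphs of the elements of the extended group. These graphs have dimension one, and (a) follows from \cite[Proposition~10.1]{hz}. So these covers are of correspondence type, whether the group is finite or infinite. So is the field itself. The next theorem extends the use of Tsen's theorem in \cite[Corollary~4.2]{sus} to this class and to bases of any dimension.

\begin{thm}\label{tsen}
Let $M$ be a cover of correspondence type over $k$. If an Abelian gerbe on an irreducible variety $S$ is eliminable in $M$ over a dense open subset, then its class $\alpha\in H^2(G,A)$ is zero.
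\end{thm}

\begin{proof}
Work in an elementary extension whose field contains $\bar K$. For an algebraically closed field $F$ with $k\subset F\subset\bar K$, let $M(F)$ consist of $F$ and the points above $X(F)$. By (a), $M(F)$ is the algebraic closure of $F$. It is an elementary substructure, since a non-empty set definable over it projects to a constructible set defined over $F$, which has an $F$-point. Also by (a), any $k$-isomorphism $F\to F'$ of such fields is elementary, and so extends to an isomorphism $M(F)\to M(F')$.

\step1 the action of $G$ on $\bar K$ lifts to an action on $M(\bar K)$ by automorphisms, with open stabilisers.

Suppose $F$ has transcendence degree one over $k$. Its stabiliser $G_F$ is open in $G$. It acts on $F$ through $\Gal(F/F_0)$, where the fixed field $F_0$ also has transcendence degree one. The automorphisms of $M(F)$ over $F_0$ form a profinite group that maps onto $\Gal(F/F_0)$. By Theorem~\ref{app-tsen} this map has a continuous homomorphic section. So $G_F$ acts on $M(F)$ by automorphisms.

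Do this for one $F$ in each $G$-orbit. For each representative $t$ of $G/G_F$, choose an isomorphism $\hat t:M(F)\to M(tF)$ extending $t|_F$. If $gt=t'h$ with $h\in G_F$, let $g$ act on $M(tF)$ as $\hat t'\circ h\circ\hat t^{-1}$.

Distinct structures $M(F)$ intersect in $M$, and together they cover $M(\bar K)$. So this defines an action of $G$ on $M(\bar K)$, with open stabilisers. By (b), any tuple satisfying a relation $R$ lies in a single $M(F)$. Hence $G$ preserves all basic relations.

\step2 the class vanishes.

Let $Q$ be a definable $E$-cover. Its points above the $\Pi$-orbit of $\zeta$ form a finite subset of $M(\bar K)^\eq$. The group $E$ acts simply transitively on this set, and $G$ acts continuously and commutes with $E$. An element $g\in G$ with image $\sigma\in\Pi$ sends $\zeta$ to $\sigma^{-1}\zeta$. So, for a fixed $q$ above $\zeta$, the formula $gq=\rho(g)^{-1}q$ defines a continuous homomorphism $\rho:G\to E$ over $\Pi$. Thus $\alpha=0$.
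\end{proof}

\begin{cor}\label{new}
No model of the theory of $D_n$ is interpretable in a cover of correspondence type. In particular, $D_n$ is interpretable neither in an algebraically closed field nor in any of the Zariski curves obtained from group extensions in \cite{hz,limit}.
\end{cor}

\begin{proof}
Let $S$ be a product of two elliptic curves over $k$. Its second Betti number is $6$ and its Picard number is at most $4$. By Theorem~\ref{app-brauer} there is a $\mu_n$-gerbe $X_\bu$ on $S$ with non-zero class $\alpha\in\Br(k(S))$. By Theorem~\ref{main}, it is eliminable in every model $D^*$ of the theory of $D_n$.

Suppose that $D^*$, with field $k^*\supset k$, is interpretable in a cover $M$ of correspondence type with field $F$. The structure $M$ is algebraic over $F$. So it has finite Morley rank, and $k^*$ is non-orthogonal to $F$. By Theorem~\ref{app-fields} and condition (a), $k^*$ is definably isomorphic to $F$. Through this isomorphism $X_\bu$ becomes a gerbe over $F$ that is eliminable in $M$. Theorem~\ref{tsen}, applied over $F$, shows that $\alpha$ vanishes in $\Br(k^*(S))$.

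A splitting of a central simple algebra over $k^*(S)$ involves only a finitely generated $k$-subalgebra of $k^*$. It can be specialised at a general $k$-point of that algebra. So $\alpha=0$, a contradiction.
\end{proof}

\begin{rem}
The class of the quantum torus \cite[\S4.4]{sus} is the symbol $(x,y)$ over $k(x,y)$, which is ramified along $x=0$. By Theorem~\ref{brauer}, its $\mu_n$-gerbe is not eliminable in $D_n$. We do not know whether some other Zariski curve eliminates it. Nor do we know whether Theorem~\ref{main} has an analogue for non-Abelian gerbes. Proposition~\ref{choice} does not use commutativity, but the linearisation step does.
\end{rem}

\appendix
\section{Valuations, Brauer groups and definable fields}\label{app}

Two valuations of a field are \emph{independent} if their valuation rings generate the field.

\begin{thm}[{\cite[Theorems~2.4.1 and~4.4.1]{ep}}]
\begin{enumerate}
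\item[(a)] (Approximation.) Given finitely many pairwise independent non-trivial valuations $v_i$ of a field, elements $a_i$ of the field and values $\gamma_i$, there is an element $a$ with $v_i(a-a_i)>\gamma_i$ for all $i$.
\item[(b)] (F.~K.~Schmidt.) A field with two independent non-trivial henselian valuations is separably closed.
\end{enumerate}
\end{thm}

We also use that the extensions of a valuation to a Galois extension are conjugate, and that a coarsening of a henselian valuation is henselian \cite[Chapters~3 and~4]{ep}.

Let $K$ be a function field over $k$. A class in $H^2(K,\mu_n)$ is \emph{unramified} if its residue at every divisorial valuation of $K$ over $k$ vanishes. The residue vanishes exactly when the restriction of the class to the decomposition group is inflated from the Galois group of the residue field.

\begin{thm}[Grothendieck; see {\cite[Chapters~3, 5 and~6]{cts}}]\label{app-brauer}
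Let $S$ be a smooth irreducible projective variety over $k$. The map $\Br(S)\to\Br(k(S))$ is injective, and its image consists of the unramified classes. The map $H^2(S_{\text{\'et}},\mu_n)\to\Br(S)[n]$ is onto. The group $\Br(S)$ contains $(\Q/\Z)^{b_2-r}$, where $b_2$ is the second Betti number of $S$ and $r$ is its Picard number.
\end{thm}

\begin{thm}[Tsen; see {\cite[I.5.9 and II.3.3]{serre}}]\label{app-tsen}
The absolute Galois group of a field of transcendence degree one over $k$ is projective. That is, every continuous surjection onto it from a profinite group has a continuous homomorphic section.
\end{thm}

\begin{thm}[{\cite[Chapter~7]{pillay}, \cite[Theorem~4.15]{poizat}}]\label{app-fields}
In a structure of finite Morley rank, an infinite definable field that is non-orthogonal to a strongly minimal set is internal to that set. An infinite field interpretable in a pure algebraically closed field is definably isomorphic to it.
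\end{thm}

\end{document}
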